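# Excess mass under parallel update: exact steady state for arbitrary jump lengths on the ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve an exclusion process on a ring with parallel update in which each particle attempts the longest jump, from a prescribed set of lengths, that fits into its gap. Woelki and Schreckenberg treated the set $\{1,2\}$, where at most one defect survives. Here the set is any finite set of positive integers containing 1, every length has its own hopping probability, and the particles may be disordered. The steady state then contains arbitrarily many defects of arbitrarily many kinds. We obtain it as an explicit matrix product with non-negative entries. The normalization and all currents follow in closed form for every finite ring. For identical particles we derive the limiting speed of every defect and find a sequence of phase transitions, one for each defect class whose hopping probability is below those of all longer jumps present.

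## 1 Introduction

The asymmetric simple exclusion process (ASEP) is a standard model of driven transport. In continuous time, matrix-product solutions exist for open boundaries [1], for second-class particles [2] and for a defect with its own rates [3]. The steady state with any number of classes was constructed from queues by Ferrari and Martin [4] and put into matrix form in [5]. It has since been extended to class-dependent rates [6–9]. The related zero-range process with priorities has been solved for site-dependent rates [10, 11].

Much less is known for the fully parallel update used in traffic models. With one kind of particle, the ring [12], the disordered ring [13] and the open chain [14, 15] are solved. Martin and Schmidt [16] treated several classes under sequential and sublattice updates, and noted that many of their methods fail for the fully parallel one.

The work closest to ours is that of Woelki and Schreckenberg [17]. They studied the parallel rules $100\to001$ with probability $p$ and $101\to011$ with probability $\beta$. If the number of holes is odd, one excess hole survives and acts as a defect. They found the steady state and, from a grand-canonical calculation, two phases with different defect velocities. Woelki [18] later read the defect as a cargo, and remarked that the same algebra holds when several particles carry identical cargo.

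We extend the solution of [17] to an arbitrary set of jump lengths and to disordered particles. The resulting defects are of different kinds, can share a gap and obstruct each other. We also obtain exact currents at fixed particle number on a finite ring. To our knowledge, the solution with both class and particle dependence is new even in continuous time.

Several ingredients are borrowed. The auxiliary queue and its operators come from [4, 5], and the idea of intertwining the processes with $r-1$ and $r$ classes from [19]. Weighting a queue by the strongest class it holds is the idea of [6, 7]. Exchange relations as a mechanism for discrete time were used in [20, 21]. What is added here is the local relation (12) for parallel update, the commutator argument that yields the currents, and their consequences.

Section 2 defines the model and identifies its recurrent configurations. Section 3 gives the steady state, which is proved in section 4. Section 5 treats currents and phase transitions, and section 6 the continuous-time limit. Two derivations are placed in appendices.

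## 2 An exclusion process with several jump lengths

A ring of $L$ sites holds $N\ge2$ particles and $H=L-N\ge1$ holes. Particle $j+1$ is the next one behind particle $j$, with labels taken modulo $N$. We describe a configuration by the numbers $g_j$ of holes in front of the particles. Fix integers
$$\ell_1>\ell_2>\dots>\ell_n=1 .$$
In one time step every particle with $g_j>0$ selects the largest $\ell_c\le g_j$. It jumps $\ell_c$ sites with probability $p_{cj}$ and otherwise stays. All particles act simultaneously and independently. We assume
$$q_{cj}:=1-p_{cj}=u_cv_j,\qquad u_c>0,\quad v_j>0,\quad u_cv_j<1. \tag{1}$$
For identical particles one sets $v_j=1$, and (1) places no restriction on the probabilities $p_c\in(0,1)$. The same factorized form occurs in solvable models without overtaking [22]. The process of [17] is $(\ell_1,\ell_2)=(2,1)$ with $(p_1,p_2)=(p,\beta)$.

We write $[\cdot]$ for an indicator, $\epsilon_c$ for the $c$th unit vector, and $\epsilon_0=0$. Inequalities between vectors hold componentwise.

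### 2.1 The block process

Consider first a process in which gap $j$ contains blocks of classes $1,\dots,n$, counted by a vector $\eta_j\in\mathbb N_0^n$. For $\eta\ne0$ let $t(\eta)$ be the smallest and $b(\eta)$ the largest class present, and put $b(0)=0$. Gap $j$ emits a block of class $e$, with $e=0$ meaning no block, with probability $\pi_j(e|\eta_j)$. The non-zero values are
$$\pi_j(t(\eta)|\eta)=p_{t(\eta)j},\qquad \pi_j(0|\eta)=q_{t(\eta)j}\quad(\eta\neq0),\qquad \pi_j(0|0)=1 .$$
After simultaneous emissions $e_1,\dots,e_N$ the state is
$$\tilde\eta_j=\eta_j-\epsilon_{e_j}+\epsilon_{e_{j-1}}. \tag{2}$$
The total $K=\sum_j\eta_j$ is conserved.

For fixed $K$ this process is irreducible. Any step in which just one non-empty gap emits has positive probability, so all blocks can be collected in one gap. The resulting stack can be moved around the ring, and its blocks can be left behind at arbitrary places in order of decreasing class index.

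### 2.2 Formation of the excess mass

Decompose a gap $g$ greedily into blocks of lengths $\ell_c$:
$$d_1=\lfloor g/\ell_1\rfloor,\qquad d_2=\lfloor (g-d_1\ell_1)/\ell_2\rfloor,\quad\dots$$
We call $d(g)$ the digit vector of $g$. A vector $d\ge0$ is a digit vector exactly when $\sum_{i>c}d_i\ell_i<\ell_c$ for all $c$. Any non-negative vector below a digit vector is therefore a digit vector too.

Set $K=d(H)$, and let $\Omega$ be the set of configurations with $\sum_j d(g_j)=K$. On $\Omega$ put $\eta_j=d(g_j)$. Particle $j$ selects the length $\ell_{t(\eta_j)}$, and its jump transfers this length to gap $j+1$. The new vectors (2) are bounded by $K$, so they are the digit vectors of the new gaps. Thus $\Omega$ is closed, and the dynamics on it is the block process.

Because $\ell_n=1$, any configuration can reach the one with all holes in gap 1: particle 1 waits while the others close up. That configuration lies in $\Omega$. Hence $\Omega$ is the only recurrent class, and **the steady state of the exclusion process is that of the block process with $K=d(H)$.**

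The blocks of classes $c\ge2$ form the excess mass. For lengths $\{1,M\}$ there are $H\bmod M$ identical defects. For lengths $\{1,2,4,\dots,2^{n-1}\}$ there is one defect for each non-zero binary digit of $H\bmod 2^{n-1}$.

From now on $K$ is arbitrary. We discard empty classes and renumber, so that all $K_c\ge1$. Classes $1,\dots,r$ are unaffected by the others. Their state space, transition matrix and steady state are denoted $\Omega_r$, $T_r$ and $P_r$. The set $\Omega_0$ is a single point.

## 3 The matrix-product solution

We construct $P_r$ from $P_{r-1}$. The auxiliary space has basis $\langle k|$ with $k\in\mathbb N_0^{r-1}$. Let $\tau(k)$ be the smallest $c$ with $k_c>0$, and let $\tau(0)=r$. Whenever a vector with $r$ components is added to an auxiliary vector, its last component is dropped. Define
$$\begin{aligned}
\langle k|A_c&=[\tau(k)\ge c]\,\langle k+\epsilon_c| &&(1\le c\le r),\\
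\langle k|R_c&=[k_c\ge1]\,\langle k-\epsilon_c| &&(1\le c<r),\\
\langle k|U&=u_{\tau(k)}\langle k| ,
\end{aligned}\tag{3}$$
together with $A_0=R_0=1$ and $R^\xi=\prod_cR_c^{\xi_c}$. The $R_c$ commute, $A_r=|0\rangle\langle0|$, and
$$A_cU=u_cA_c\quad(c\ge1),\qquad A_cA_{c'}=0\quad(1\le c<c'). \tag{4}$$

With $x_{cj}=q_{cj}/p_{cj}$ put
$$X_j(\eta)=(1-v_jU)^{-1}(x_{rj}A_r)^{\eta_r}\cdots(x_{1j}A_1)^{\eta_1},\qquad Y(e)=A_eU. \tag{5}$$
We set $X_j(\eta)=0$ if $\eta$ has a negative component. For $\xi\in\mathbb N_0^{r-1}$ and $\eta\in\mathbb N_0^r$ let
$$W_j(\xi,\eta)=\sum_{e=0}^rY(e)\,R^\xi\,X_j(\eta-\epsilon_e). \tag{6}$$
For configurations $\boldsymbol\xi\in\Omega_{r-1}$ and $\boldsymbol\eta\in\Omega_r$ let
$$F_r(\boldsymbol\xi,\boldsymbol\eta)=\operatorname{tr}\prod_{j=1}^NW_j(\xi_j,\eta_j). \tag{7}$$
Every factor is a weighted shift, and every term contains the rank-one matrix $A_r$. So the trace is a finite sum and is cyclic.

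Finally define
$$\Phi_r(z)=\prod_{j=1}^N\frac{z}{1-v_jz}\;\prod_{c=1}^r\Big(\frac{u_c}{z-u_c}\Big)^{K_c}. \tag{8}$$
The symbol $\oint$ means $\oint dz/2\pi i$ over a circle about the origin with radius between $\max_cu_c$ and $1/\max_jv_j$. Such a circle exists by (1).

**Theorem 1.** *For $r=1,\dots,n$ and every $\boldsymbol\xi\in\Omega_{r-1}$,*
$$\sum_{\boldsymbol\eta\in\Omega_r}F_r(\boldsymbol\xi,\boldsymbol\eta)=\Lambda_r:=\oint\frac{\Phi_r(z)}{z-u_r}>0, \tag{9}$$
*and the steady state is*
$$P_r(\boldsymbol\eta)=\frac1{\Lambda_r}\sum_{\boldsymbol\xi\in\Omega_{r-1}}P_{r-1}(\boldsymbol\xi)\,F_r(\boldsymbol\xi,\boldsymbol\eta). \tag{10}$$

To write this as a single matrix product, start from $M^{(0)}_j=1$ and put $M_j^{(r)}(\eta)=\sum_\xi M_j^{(r-1)}(\xi)\otimes W_j(\xi,\eta)$. The trace enforces the correct totals on every level, so
$$P_n(\boldsymbol\eta)=\frac{1}{\Lambda_1\cdots\Lambda_n}\operatorname{tr}\prod_{j=1}^NM_j^{(n)}(\eta_j). \tag{11}$$

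For $r=1$ the matrices are numbers. An empty gap has relative weight 1, and a gap with $\eta\ge1$ blocks has weight $x_{1j}^\eta/q_{1j}$. This is the product state of [13].

For $r=2$, $K_2=1$ and $v_j=1$ one obtains the state of [17] in a different representation. For instance, with $N=2$ and $H=3$, (10) gives the gap configurations $(3,0)$ and $(1,2)$ the weight ratio $(p+\beta-2p\beta)/p$. The balance equation of this small system gives the same value.

## 4 Proof of stationarity

### 4.1 A local exchange relation

The proof rests on the identity
$$\pi_j(e|\eta)\,W_j(\xi,\eta)=\sum_f\pi_j(f|\xi)\,R^{\xi-\epsilon_f}X_j(\eta-\epsilon_e)\,Y(e)\,R_f , \tag{12}$$
which holds for all $\xi$, $\eta$ and $e$. The sum runs over those $f$ with $\pi_j(f|\xi)>0$. We drop the index $j$ while proving it.

By (4) and $vu_c/x_c=p_c$,
$$vX(\eta-\epsilon_e)Y(e)=\pi(e|\eta)Z(\eta),\qquad Z(\eta)=\begin{cases}X(\eta),&\eta\ne0,\\ vU(1-vU)^{-1},&\eta=0.\end{cases}$$
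It therefore suffices to show
$$vW(\xi,\eta)=q_t\,R^\xi Z(\eta)+p_t\,R^{\xi-\epsilon_t}Z(\eta)R_t ,\qquad t=t(\xi). \tag{13}$$
For $\xi=0$ we use the convention $t=\infty$, $q_t=1$, $p_t=0$.

Both sides of (13) shift $k$ to $k'=k-\xi+\eta$. We compare this matrix element for $k,k'\ge0$, and write $h=k-\xi$.

**Empty gap, $\eta=0$.** Here $h=k'\ge0$. With $\tau=\tau(h)$ and $i=\min(t,\tau)=\tau(k)$, (13) reads
$$\frac{q_i}{p_\tau}=q_t\frac{q_\tau}{p_\tau}+p_t\frac{q_i}{p_i}.$$
Both sides equal $q_t/p_\tau$ if $t\le\tau$, and $q_\tau/p_\tau$ if $t>\tau$.

**Non-empty gap.** Define $\varphi_\eta(h)=[\tau(h)\ge b(\eta)]/p_{\tau(h)}$ for $h\ge0$, and $\varphi_\eta(h)=0$ otherwise. For $h\ge0$ one has
$$\langle h|X(\eta)=\varphi_\eta(h)\prod_cx_c^{\eta_c}\,\langle h+\eta| .$$
After division by $\prod_cx_c^{\eta_c}$, (13) becomes
$$q_{\tau(k)}\varphi_\eta(h)+\sum_{c\le\tau(k),\ \eta_c\ge1}p_c\,\varphi_{\eta-\epsilon_c}(h+\epsilon_c)=q_t\varphi_\eta(h)+p_t\varphi_\eta(h+\epsilon_t). \tag{14}$$

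Suppose first that $h\ge0$. Put $\tau=\tau(h)$, $b=b(\eta)$ and $i=\min(t,\tau)=\tau(k)$. For $c\le i$ we have $\tau(h+\epsilon_c)=c$, so the $c$th summand is $[c\ge b(\eta-\epsilon_c)]=[c=b]$. Then (14) reads
$$q_i\frac{[b\le\tau]}{p_\tau}+[b\le i]=q_t\frac{[b\le\tau]}{p_\tau}+p_t\frac{[b\le i]}{p_i}.$$
For $t\le\tau$ the sides agree term by term. For $t>\tau$ both equal $[b\le\tau]/p_\tau$.

Suppose now that $h$ has a negative component. Both sides of (14) vanish unless $h'=h+\epsilon_c\ge0$ for some $c<r$, which is then unique. In that case $\xi_c\ge1$, and $k'\ge0$ forces $\eta_c\ge1$. Equation (14) reduces to
$$[c\le\tau(k)]\,\varphi_{\eta-\epsilon_c}(h')=[t=c]\,\varphi_\eta(h').$$
For $i<c$ we have $k_i=\xi_i+h'_i$. Hence $c\le\tau(k)$ holds exactly when $t=c$ and $\tau(h')\ge c$. Moreover $\varphi_\eta(h')=[\tau(h')\ge c]\,\varphi_{\eta-\epsilon_c}(h')$. The two sides agree, and (12) is proved.

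### 4.2 The master equation

Fix $\boldsymbol\xi$ and a final state $\tilde{\boldsymbol\eta}$. By (2), the emissions $e_1,\dots,e_N$ determine the initial state through $\eta_j-\epsilon_{e_j}=\tilde\eta_j-\epsilon_{e_{j-1}}$. Applying (12) in every gap gives
$$(F_rT_r)(\boldsymbol\xi,\tilde{\boldsymbol\eta})=\sum_{f_1,\dots,f_N}\prod_j\pi_j(f_j|\xi_j)\sum_{e_1,\dots,e_N}\operatorname{tr}\prod_j\Big[R^{\xi_j-\epsilon_{f_j}}X_j(\tilde\eta_j-\epsilon_{e_{j-1}})\,Y(e_j)R_{f_j}\Big]. \tag{15}$$
Now group $Y(e_{j-1})R_{f_{j-1}}$ with the factors of gap $j$, and put $\tilde\xi_j=\xi_j-\epsilon_{f_j}+\epsilon_{f_{j-1}}$. By (6), the sum over $e_{j-1}$ produces $W_j(\tilde\xi_j,\tilde\eta_j)$. The sum over the $f_j$ is one step of the process with $r-1$ classes. Therefore
$$F_rT_r=T_{r-1}F_r. \tag{16}$$

Applied to the constant column vector, (16) shows that the vector of row sums of $F_r$ is fixed by $T_{r-1}$. By irreducibility the row sums are all equal. Their value (9) is computed in appendix A.

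Multiplying (16) from the left by $P_{r-1}$ shows that $P_{r-1}F_r$ is stationary for $T_r$. Uniqueness of the steady state gives (10). ∎

## 5 Currents and phase transitions

### 5.1 Finite rings

Let $J_c$ be the stationary probability that a given gap emits a block of class $c$ in one step. By conservation it is the same for all gaps.

**Theorem 2.** *For all $N\ge2$, all $K$ and all parameters (1),*
$$\sum_{c=1}^rJ_c\oint\frac{\Phi_r(z)}{z-u_c}=\oint\frac{\Phi_r(z)}{z},\qquad r=1,\dots,n. \tag{17}$$

The proof is in appendix B. The system is triangular with diagonal entries $\Lambda_r>0$, so it determines all currents. Three further quantities follow at once:

- The mean velocity of each particle is $\sum_c\ell_cJ_c$.
- Particle $j$ selects the length $\ell_c$ with probability $J_c/p_{cj}$.
- The blocks of class $c$ pass from gap to gap at mean speed $s_c=NJ_c/K_c\le1$.

Since $\Phi_r$ is symmetric in the $v_j$, none of the currents depends on the order of the particles around the ring.

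### 5.2 Finite densities of all classes

For the rest of this section the particles are identical, so $v_j=1$ and $u_c=1-p_c$. Let $N\to\infty$ with $K_c/N\to m_c>0$ for all $c\le r$. On the interval $\max_{c\le r}u_c<z<1$,
$$\frac{z\Phi_r'}{N\Phi_r}\to\frac1{1-z}-\sum_{c\le r}\frac{m_cz}{z-u_c}.$$
The limit has positive derivative and runs from $-\infty$ to $+\infty$, so it has exactly one zero $z_r$, which is simple. On a circle about the origin with radius in this interval, $|\Phi_r|$ has its only maximum on the positive axis. The saddle-point method therefore applies to (17) and gives, in the limit,
$$\sum_{c\le r}\frac{z_r\,J_c}{z_r-u_c}=1. \tag{18}$$

We need the case $r=1$ explicitly. Write $p=p_1$, $q=1-p$, $m=m_1$ and
$$\mu(z)=\frac p{1-z}-\frac qz,\qquad I(z)=1-\frac qz .$$
Then $\mu(z_1)=m$ and $J_1\to I(z_1)=ms$, where $s=1-z_1$ is the smaller root of
$$(1-s)(1-ms)=q. \tag{19}$$
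Thus $s_1\to s$. This is the known current of the parallel ASEP [12]. The speed $s$ decreases from $p$ to 0 as $m$ increases.

### 5.3 Speeds of the defects

For a fixed set of jump lengths only $K_1$ grows with the ring.

**Theorem 3.** *Let $N\to\infty$ with $K_1/N\to m\in(0,\infty)$ and $K_2,\dots,K_n$ fixed. For every $r\ge2$,*
$$s_r\to\sigma(\beta_r),\qquad\beta_r=\min(s,p_2,\dots,p_r),\qquad\sigma(\beta)=\frac{qs\beta}{qs\beta+p(1-s)(1-\beta)}. \tag{20}$$

This includes the critical points and coinciding probabilities. For the proof put $\beta_1=s$, and note the elementary identity
$$\frac{I(y)-I(z_1)}{\mu(y)-\mu(z_1)}=\sigma(1-y). \tag{21}$$

**The case $p_r<\beta_{r-1}$.** Choose $y$ with $\max(z_1,u_2,\dots,u_{r-1})<y<u_r$, and shrink the contour to $|z|=y$. Only the pole at $u_r$ is crossed. We have
$$\frac{\Phi_1'}{N\Phi_1}\to\psi(z)=\frac{\mu(z)-m}{z-q},$$
which is positive on $[y,u_r]$. Hence $|\Phi_1|$ on the new contour, which is at most $\Phi_1(y)$, is exponentially small compared with $\Phi_1(u_r)$.

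Let $G$ be a fixed rational function with poles only among $0,u_1,\dots,u_{r-1}$. For fixed $\kappa\ge1$, the residue at $u_r$ gives
$$\oint\frac{\Phi_1G}{(z-u_r)^\kappa}=\Phi_1(u_r)\frac{(N\psi(u_r))^{\kappa-1}}{(\kappa-1)!}\,\big(G(u_r)+o(1)\big).$$
Insert this into (17), and use $J_c\le K_c/N\to0$ for $2\le c<r$. The result is
$$s_r\,\psi(u_r)\to\frac1{u_r}-\frac{I(z_1)}{u_r-q}=\frac{I(u_r)-I(z_1)}{u_r-q}.$$
By (21), $s_r\to\sigma(p_r)$.

**Two comparisons.** First, $s_{c+1}\le s_c$ on every finite ring. Label the blocks and unroll the ring. A block of class $c+1$ cannot leave a gap that contains a block of class $c$, so it never overtakes one. Its displacement therefore exceeds that of any block of class $c$ by at most $N$. Averaging over blocks and time gives the inequality.

Second, $s_r$ is non-decreasing in $p_r$. Fix the history of the classes below $r$, and let $h_j(\theta)$ count the blocks of class $r$ emitted by gap $j$ up to time $\theta$. Then
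$$h_j(\theta+1)=\min\{h_j(\theta)+\chi_j(\theta),\ h_{j-1}(\theta)+\eta_{j,r}(0)\}.$$
Here $\chi_j(\theta)=1$ if gap $j$ contains no class below $r$ and an independent uniform variable is less than $p_r$. Otherwise $\chi_j(\theta)=0$. The recursion is monotone in $h$ and $\chi$, which proves the claim.

**The case $p_r\ge\beta_{r-1}$.** Now $\beta_r=\beta_{r-1}$. Lowering $p_r$ to a value just below $\beta_r$ and using the first case gives $\liminf s_r\ge\sigma(\beta_r)$.

For the upper bound take $r=2$ first. Split class 1 into two classes with the same probability $p$. Give the one with priority the limiting density $m'=\mu(y)<m$, where $q<y<z_1$. The splitting changes neither the combined motion of these blocks nor that of the defects. The priority part is itself a one-class process. So the other part has limiting speed
$$\frac{I(z_1)-I(y)}{m-m'}=\sigma(1-y).$$
By the first comparison this bounds $\limsup s_2$. Letting $y\uparrow z_1$ gives $\limsup s_2\le\sigma(s)$.

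For $r\ge3$ the upper bound follows by induction from $s_r\le s_{r-1}$. ∎

### 5.4 The phase diagram

Let $\gamma_r=\min(p_2,\dots,p_r)$. If $\gamma_r\ge p$, class $r$ has speed $\sigma(s)$ at all densities. If $\gamma_r<p$, there is a transition where $s=\gamma_r$. By (19) and $N/L\to1/(1+\ell_1m)$, it lies at
$$\Big(\frac NL\Big)_{\rm c}=\frac{\gamma_r(1-\gamma_r)}{\gamma_r(1-\gamma_r)+\ell_1(p-\gamma_r)}. \tag{22}$$

- Below this density the defect has speed $\sigma(s)=dJ_1/dm$, the speed of density waves. It does not depend on $p_2,\dots,p_r$.
- Above it the speed is $\sigma(\gamma_r)$, which is set by the slowest of the classes $2,\dots,r$.

The speed is continuous at (22), and its derivative with respect to the density jumps. Every $r\ge2$ with $p_r<\min(p_1,\dots,p_{r-1})$ contributes a different critical density, so there can be $n-1$ transitions. Any other class $r\ge3$ has the same limiting speed as class $r-1$.

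To compare with [17], take $n=2$, $K_2=1$ and $p_2=\beta$. That paper counts a hole pair as one site, so its density is $\rho=1/(1+m)$. The transition then lies at $\rho_c=\beta(1-\beta)/(p-\beta^2)$.

On this reduced lattice the defect steps forward when a pair overtakes it and backward when it changes gap. Its velocity is therefore $m(s-s_2)-s_2$. For $\rho>\rho_c$, equations (19) and (20) turn this into
$$p\,\frac{(p-\beta)-(1-\beta)s}{p(1-\beta)-(p-\beta)s}.$$
With the flow per site $J=(1-\rho)s$, this is the velocity found in [17], and $\rho_c$ agrees as well. For $\rho<\rho_c$ one gets $dJ/d\rho$, in agreement with [18].

## 6 Continuous-time limit and related models

Put $u_c=1-\alpha_c\,dt$ and $v_j=1-\omega_j\,dt$, with all $\lambda_{cj}=\alpha_c+\omega_j$ positive. As $dt\to0$, the matrix $(T_n-1)/dt$ tends to the irreducible generator of a zero-range process. In it, the strongest block at site $j$ leaves at rate $\lambda_{cj}$, where $c$ is its class. The steady states converge as well.

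Only the term $e=0$ of (6) survives at leading order. After removing powers of $dt$ that cancel in the normalization,
$$W_j(\xi,\eta)\to R^\xi\,(\omega_j+\hat\alpha)^{-1}\Big(\frac{A_r}{\lambda_{rj}}\Big)^{\eta_r}\cdots\Big(\frac{A_1}{\lambda_{1j}}\Big)^{\eta_1},\qquad\langle k|\hat\alpha=\alpha_{\tau(k)}\langle k|.$$
Substituting $z=1+y\,dt$ in (17) gives, for the currents $\hat J_c$ per unit time,
$$\sum_{c\le r}\hat J_c\oint\frac{\phi_r(y)}{y+\alpha_c}=\oint\phi_r(y),\qquad\phi_r(y)=\prod_j\frac1{\omega_j-y}\prod_{c\le r}\frac1{(y+\alpha_c)^{K_c}}.$$
The contour now encloses the points $-\alpha_c$ and none of the $\omega_j$.

For equal $\alpha_c$ this is the strict-priority case of the process solved in [10, 11]. Those papers also allow a deformation of the priority rule, which we do not treat. For equal $\omega_j$ it is a zero-range counterpart of the exclusion processes of [6–9], where product formulas also occur [8, 23]. Formally it is then the limit of the model in [8] in which exchanges between blocks are instantaneous. The process of [24] also has class-dependent rates, but there several particles can leave a site in one event.

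## 7 Conclusions

The excess hole of [17] is the simplest case of a general mechanism. For any set of jump lengths containing 1, the dynamics reduces the holes to the greedy digits of their total number. These digits then move as conserved blocks with priorities. We have found their steady state under parallel update, its normalization and all currents on a finite ring. For identical particles we have also determined the limiting speeds of all defects.

We have not treated density profiles around the defects, the relaxation towards $\Omega$, or disorder that does not factorize as in (1). If particles may also choose a shorter jump than the longest one that fits, the blocks are not conserved and the method does not apply.

## Appendix A. Derivation of the normalization

Fix $r$ and write $\kappa=K_r$. Introduce a formal fugacity $\zeta$ for class $r$:
$$\mathbf X_j=\sum_\eta\zeta^{\eta_r}X_j(\eta),\qquad\mathbf Y=\sum_{e=0}^{r-1}Y(e)+\zeta Y(r),\qquad\Theta(\boldsymbol\xi)=R^{\xi_1}\mathbf X_1\prod_{j=2}^N\mathbf YR^{\xi_j}\mathbf X_j .$$
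Let $\operatorname{tr}_\kappa$ denote the trace of the coefficient of $\zeta^\kappa$. In such a trace the number of factors $A_c$ with $c<r$ must match the number of factors $R_c$. For $\kappa\ge1$ it is therefore a finite sum of terms containing $A_r$, and it is cyclic. The row sum in (9) is $\operatorname{tr}_\kappa\mathbf Y\Theta(\boldsymbol\xi)$.

By section 4.2 we may choose $\xi_1=K':=(K_1,\dots,K_{r-1})$ and $\xi_j=0$ for $j>1$. The row sum is then
$$\operatorname{tr}_\kappa R^{K'}\mathbf X_1\mathbf Y\cdots\mathbf X_N\mathbf Y .$$
After $R^{K'}$ has acted, the auxiliary vector can only grow, and $A_r$ requires it to be zero. So only $k=K'$ contributes. We need the coefficient of $\zeta^\kappa$ in $\langle0|\mathbf X_1\mathbf Y\cdots\mathbf X_N\mathbf Y|K'\rangle$.

By (4), the $D=K_1+\dots+K_r$ factors $A_c$ must occur in the order $c_1\ge c_2\ge\dots\ge c_D$. Put $c_0=r$. After $i$ of them have acted, $\tau$ equals $c_i$.

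On the stages $i=0,\dots,D$, the operator $\mathbf Y$ thus acts as the bidiagonal matrix $Q$ with $Q_{ii}=Q_{i-1,i}=u_{c_i}$. The operator $\mathbf X_j$ acts as the upper triangular matrix whose $(i,i')$ entry is $p_{c_ij}^{-1}\prod_{l=i+1}^{i'}x_{c_lj}$. This matrix is $(1-v_jQ)^{-1}$.

The row sum is consequently the $(0,D)$ entry of $\prod_j(1-v_jQ)^{-1}Q$, which is positive. Cauchy's formula together with
$$\big((z-Q)^{-1}\big)_{0D}=\frac1{z-u_r}\prod_{i=1}^D\frac{u_{c_i}}{z-u_{c_i}}$$
gives (9). ∎

## Appendix B. Derivation of the currents

We keep the notation of appendix A and write $\Lambda(K)$ for $\Lambda_r$. The numbers $K_1,\dots,K_{r-1}$ are fixed and $\kappa\ge1$ varies. The currents $J_c$ with $c<r$ do not depend on $\kappa$.

Let $\mathbb E$ average over $\boldsymbol\xi$ with law $P_{r-1}$ and over its emissions $f_j$. The updated state $\tilde{\boldsymbol\xi}$ has the same law as $\boldsymbol\xi$.

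**Currents as traces.** Repeat (15) with $e_N$ held fixed, sum over $\tilde{\boldsymbol\eta}$, and use (10). This gives
$$\mathbb E\operatorname{tr}_\kappa Y(c)\Theta=J_c\Lambda(K)\quad(1\le c<r),\qquad a_\kappa:=\mathbb E\operatorname{tr}_\kappa\zeta Y(r)\Theta=J_r\Lambda(K). \tag{B.1}$$

**A commutator identity.** Let $\Pi_c$ project onto the states with $\tau(k)=c$. We claim that
$$u_c\,\mathbb E\operatorname{tr}_\kappa\Pi_c\Theta=J_c\,\Lambda(K+\epsilon_c)\qquad(1\le c<r). \tag{B.2}$$

Define $B$ by $\langle k|B=(k_c-1)\langle k-\epsilon_c|$ for $k_c\ge1$, and $\langle k|B=0$ otherwise. Its commutators follow from (3):

- $B$ commutes with $A_i$ for $i<c$ and with $R_i$ for $i\ne c$, since these involve other components of $k$.
- $B$ only connects states that both have $k_c\ge1$. So it commutes with $U$, and $A_iB=BA_i=0$ for $i>c$.
- $A_cB-BA_c=\Pi_c$ and $BR_c-R_cB=R_c^2$.

Together with $Y(i)=u_iA_i$ for $i\ge1$, these give
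$$B\,\mathbf YR_f-\mathbf YR_f\,B=\big([f=c]\,\mathbf YR_c-u_c\Pi_c\big)R_f. \tag{B.3}$$

Summing (12) over $e$ and $\eta$ with weight $\zeta^{\eta_r}$ yields
$$\mathbf YR^\xi\mathbf X_j=\sum_f\pi_j(f|\xi)\,R^{\xi-\epsilon_f}\mathbf X_j\mathbf YR_f .$$
Apply this to every gap in $\operatorname{tr}_\kappa B\mathbf Y\Theta(\boldsymbol\xi)$. Put
$$\Theta'=R^{\xi_1-\epsilon_{f_1}}\mathbf X_1\prod_{j\ge2}\mathbf YR^{\tilde\xi_j}\mathbf X_j,\qquad\text{so that}\quad R_{f_N}\Theta'=\Theta(\tilde{\boldsymbol\xi}).$$
Cyclicity of the trace then gives
$$\mathbb E\operatorname{tr}_\kappa B\mathbf Y\Theta(\boldsymbol\xi)=\mathbb E\operatorname{tr}_\kappa\mathbf YR_{f_N}B\,\Theta' .$$
By stationarity, the left side also equals $\mathbb E\operatorname{tr}_\kappa B\mathbf YR_{f_N}\Theta'$. Subtracting and using (B.3), we find
$$u_c\,\mathbb E\operatorname{tr}_\kappa\Pi_c\Theta(\tilde{\boldsymbol\xi})=\mathbb E\Big([f_N=c]\operatorname{tr}_\kappa\mathbf YR_c\Theta(\tilde{\boldsymbol\xi})\Big).$$
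The last trace is the row sum for $\tilde{\boldsymbol\xi}$ with one more block of class $c$ in gap 1. By (9) it equals $\Lambda(K+\epsilon_c)$, whatever $\tilde{\boldsymbol\xi}$ is. Since $\mathbb E[f_N=c]=J_c$, (B.2) follows.

**A recursion in $\kappa$.** We have $Y(0)=\sum_{c\le r}u_c\Pi_c$ and $u_r\Pi_r=Y(r)$. Expanding $\mathbf Y$ in $\Lambda(K)=\mathbb E\operatorname{tr}_\kappa\mathbf Y\Theta$ and using (B.1) and (B.2) gives
$$\Lambda(K)=\sum_{c<r}J_c\big(\Lambda(K)+\Lambda(K+\epsilon_c)\big)+a_\kappa+a_{\kappa+1}. \tag{B.4}$$
Define
$$\Psi(z)=\Phi_{r-1}(z)\Big(\frac1z-\sum_{c<r}\frac{J_c}{z-u_c}\Big),\qquad a'_\kappa=\oint\Psi(z)\Big(\frac{u_r}{z-u_r}\Big)^\kappa .$$
Equation (17) is the statement $a_\kappa=a'_\kappa$. Inserting (9) into (B.4) gives
$$a_\kappa+a_{\kappa+1}=\oint\Psi(z)\Big(\frac{u_r}{z-u_r}\Big)^\kappa\frac z{z-u_r}=a'_\kappa+a'_{\kappa+1}.$$
Hence
$$\sum_{\kappa\ge1}(a_\kappa-a'_\kappa)\,\zeta^{\kappa-1}=\frac{a_1-a'_1}{1+\zeta}. \tag{B.5}$$

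**The initial value.** We show that the left side of (B.5) has no pole at $\zeta=-1$.

First, $\sum_\kappa a_\kappa\zeta^{\kappa-1}=u_r\,\mathbb E\langle0|\Theta|0\rangle$. This is a finite sum over the placements of the factors $A_c$ with $c<r$. Since $A_r^2=A_r$, each term depends on $\zeta$ only through polynomials and the series $(1-x_{rj}\zeta)^{-1}$. So the function is rational, and all its poles are positive.

Second,
$$\sum_\kappa a'_\kappa\zeta^{\kappa-1}=\oint\frac{u_r\Psi(z)}{z-u_r(1+\zeta)} .$$
This is analytic on the disc of those $\zeta$ for which $u_r(1+\zeta)$ lies inside the contour. The disc contains both $0$ and $-1$.

It follows that $a_1=a_1'$. By (B.5), $a_\kappa=a'_\kappa$ for all $\kappa$, which is (17). ∎
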